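\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumerate,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{bew}{\begin{proof}[\bfseries Proof:]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{max}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}

\title{Critical mass and finite-time collapse in a three-dimensional chemotaxis-fluid system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

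\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study the Keller--Segel--Navier--Stokes system
\[
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(n\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}\right.
\]
in an arbitrary smoothly bounded domain $\Omega\subset\R^3$. Global very weak solutions are known to exist for $m>\frac43$. We treat the endpoint $m=\frac43$, where the flow generated by an aggregate has the same scaling as the aggregation itself. Let $M_c\approx202.9$ be the mass of the Lane--Emden ground state. For every mass above $\frac{M_c}2$ and sufficiently weak gravity, an open set of initial data leads to the formation of a Dirac mass in finite time $T$. We determine the blow-up rate and show that, if gravity does not vanish, the fluid velocity blows up as well, at Leray's rate $(T-t)^{-1/2}$. For every mass below $\frac{M_c}2$ and sufficiently weak gravity, all solutions with small initial velocity are global and bounded.

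The free energy is not a Lyapunov functional for this system. We recover its monotonicity along collapsing solutions by proving that a supercritical amount of cells stays trapped in the shrinking potential well of the signal.
\end{abstract}

\section{Introduction}
Cells which secrete their own attractant tend to gather. In the model of Keller and Segel (\cite{KS}) with porous medium diffusion,
\begin{equation}\label{KS}
n_t=\Delta n^m-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-c+n,
\end{equation}
the exponent $m$ decides whether this tendency can overcome the pressure of the population. In three dimensions, solutions of \eqref{KS} and of its nondegenerate variants stay bounded if $m>\frac43$ (\cite{TW,ISY}), whereas some radial solutions blow up if $m<\frac43$ (\cite{CS,HIY}). For $m=\frac43$ the total mass becomes decisive. A critical mass $M_c$ was identified in \cite{BCL} for the parabolic-elliptic problem in the whole space. For the fully parabolic Cauchy problem, global existence below $M_c$ is due to \cite{BL}, and radial blow-up above $M_c$ to \cite{LM}.

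\medskip\noindent\textbf{Fluid interaction.}
If the cells live in a liquid which they set in motion by buoyancy, one is led to
\begin{equation}\label{sys}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(n\nabla c),&&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-c+n,&&x\in\Omega,\ t>0,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0,&&x\in\Omega,\ t>0,\\
\partial_\nu n=\partial_\nu c&=0,\quad u=0,&&x\in\partial\Omega,\ t>0,\\
(n,c,u)(x,0)&=(n_0,c_0,u_0)(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
In bounded domains $\Omega\subset\R^3$, Zheng \cite{Z1} constructed global weak solutions for $m>2$. Black \cite{B} lowered this to $m>\frac53$ and obtained global very weak solutions for all $m>\frac43$. With the Stokes equations in place of the Navier--Stokes equations, bounded solutions exist for $m>\frac43$ (\cite{Z2}).

The exponent $\frac43$ is regarded as optimal in \cite{B,Z2} by comparison with \eqref{KS}. This comparison does not tell what happens when the fluid actually moves. A flow destroys radial symmetry and the gradient structure of \eqref{KS}, on which the blow-up proofs above depend, and in related models it does suppress blow-up (\cite{KX,HKY}). The closest blow-up result is that of Li and Zhou \cite{LZ} for linear diffusion and an elliptic signal equation in $\R^3$. There the fluid is of lower order near the singularity. For linear diffusion in the plane, the whole subcritical mass range of the fluid-free model has recently been shown to persist (\cite{WWZ,DWZ}, following \cite{W}). We know of no earlier result on blow-up or on a sharp mass threshold for \eqref{sys} with $m>1$ and a moving fluid.

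The case $m=\frac43$ has a feature which these problems lack. Consider the mass-preserving scaling
\begin{equation}\label{scaling}
(n,c,u)\mapsto(\sigma^3n,\sigma c,\sigma u)(\sigma x,\sigma^2t).
\end{equation}
It preserves the balance of diffusion and taxis precisely if $m=\frac43$. It also leaves invariant the signal equation, up to the decay term, and the forced Navier--Stokes equations with constant $\nabla\phi$. The influence of the fluid therefore does not fade as an aggregate shrinks.

\medskip\noindent\textbf{Main results.}
From now on $m=\frac43$, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, and $\phi\in W^{2,\infty}(\Omega)$. We assume that
\begin{equation}\label{IR}
\left\{\begin{aligned}
&n_0,c_0\in C^{2+\alpha}(\bO)\text{ for some }\alpha\in(0,1),\quad n_0,c_0>0\text{ in }\bO,\quad\partial_\nu n_0=\partial_\nu c_0=0,\\
&u_0\in W^{2,2}(\Omega;\R^3)\cap W^{1,2}_0(\Omega;\R^3),\quad\nabla\cdot u_0=0.
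\end{aligned}\right.
\end{equation}
Then \eqref{sys} has a unique maximal classical solution (Lemma \ref{lem:loc}). Let $\theta$ solve the Lane--Emden problem $\theta''+\frac2\xi\theta'+\theta^3=0$, $\theta(0)=1$, $\theta'(0)=0$, let $\xi_1$ be its first zero, and put
\[
M_c:=32\pi\xi_1^2|\theta'(\xi_1)|\approx202.9,\qquad
\mm(x):=\begin{cases}M_c,&x\in\Omega,\\ M_c/2,&x\in\partial\Omega.\end{cases}
\]

\begin{theorem}\label{theo:1}
Let $x_0\in\bO$ and $M>\mm(x_0)$. Then there is $\delta>0$ with the following property. Whenever $|\nabla\phi(x_0)|\le\delta$ and $u_0$ is as in \eqref{IR}, the class of pairs $(n_0,c_0)$ satisfying \eqref{IR} and $\int_\Omega n_0=M$ contains a nonempty subset $\mathcal B$, relatively open in $L^4(\Omega)\times W^{2,4}(\Omega)$, such that for $(n_0,c_0)\in\mathcal B$ the solution of \eqref{sys} blows up at a finite time $T$. Moreover:
\begin{enumerate}[i)]
\item As $t\nearrow T$, $n(\cdot,t)$ converges weakly-$\star$ to a measure which has an atom of mass larger than $\mm(x_0)$. This atom lies on $\partial\Omega$ if $x_0\in\partial\Omega$, and in $\Omega$ otherwise.
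\item There is $C>0$ such that for all $t\in(0,T)$ and $p\in(1,4]$,
\[
\frac1C\le(T-t)^{\frac32(1-\frac1p)}\|n(\cdot,t)\|_{L^p(\Omega)}\le C,\qquad
\frac1C\le(T-t)\int_\Omega (n|\nabla c|)(\cdot,t)\le C.
\]
\item The function $t\mapsto\sqrt{T-t}\,\|u(\cdot,t)\|_{L^\infty(\Omega)}$ is bounded. If $\nabla\phi(x_0)\neq0$, then
\[
\liminf_{t\nearrow T}\ \sqrt{T-t}\,\sup_{s\le t}\|u(\cdot,s)\|_{L^\infty(\Omega)}>0.
\]
\end{enumerate}
\end{theorem}

In particular, under a weak constant gravitational field a fluid which is initially at rest can be driven to a singularity, at the rate which Leray \cite{Le} found to be the slowest possible for the unforced Navier--Stokes equations. By ii), $n\nabla c\notin L^1(\Omega\times(0,T))$, so these solutions cannot be extended to global weak solutions in the sense of \cite[Definition 2.3]{B}. The mass condition is sharp for $x_0\in\partial\Omega$:

\begin{theorem}\label{theo:2}
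For each $M\in(0,\frac{M_c}2)$ there is $\delta>0$ such that whenever \eqref{IR} holds with
\[
\int_\Omega n_0\le M\qquad\text{and}\qquad\|u_0\|_{L^3(\Omega)}+\|\nabla\phi\|_{L^\infty(\Omega)}\int_\Omega n_0\le\delta,
\]
the classical solution of \eqref{sys} is global, and $n$, $c$ and $u$ are bounded in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $M_\star(\phi)$ be the supremum of all $M$ such that every solution with $u_0=0$ and $\int_\Omega n_0\le M$ is global and bounded. Then $M_\star(\phi)>0$ for every $\phi$, and
\[
M_\star(\phi)\to\tfrac12M_c\qquad\text{as }\|\nabla\phi\|_{L^\infty(\Omega)}\to0.
\]
\end{corollary}

The proofs also apply to the Stokes system, so the boundedness result of \cite{Z2} does not extend to $m=\frac43$. Our results have limits. We do not treat $1<m<\frac43$, we do not know whether collapse occurs under strong gravity, and we do not decide whether $M_\star(\phi)=\frac{M_c}2$ for a fixed nonconstant $\phi$.

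\medskip\noindent\textbf{Plan of the paper.}
Let $E=\int_\Omega(|\nabla c|^2+c^2)$; the width of an aggregate will be of order $1/E$. The free energy $F$ of \eqref{KS} satisfies $F'=-D+\text{(transport term)}$ with a dissipation rate $D\geq0$ (Sec.~\ref{sec2}). The transport term is a small multiple of $E^3$, so we need $D\gtrsim E^3$. Negative energy does not imply this, because the stationary problem has solutions at every scale.

We first show that a state of very negative energy and slightly supercritical concentrated mass is close to a ground state (Sec.~\ref{sec3}). This use of concentration-compactness (\cite{Li}) is modelled on the theory of the mass-critical Schr\"odinger equation (\cite{We,MR}). Since all steady states have the same mass, $D\gtrsim E^3$ then holds as long as the \emph{surplus} mass stays in the potential well. The main step is to show that it does (Sec.~\ref{sec4}). We compare $n$ in $L^1$ with an equilibrium density built from $c$. The comparison is unaffected by the flow, and it bounds the loss of mass by $DE^{-7/5}$, which is integrable up to the blow-up time. A continuity argument gives Theorem \ref{theo:1} (Sec.~\ref{sec5}). Theorem \ref{theo:2} (Sec.~\ref{sec6}) rests on the estimate $\int_\Omega n^2\le K(D+1)$. Its planar counterpart is the key estimate of \cite{DWZ}, where it is proved by different means.

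\section{Local solutions and basic estimates}\label{sec2}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and integrals without a domain are taken over $\Omega$. By $A$ and $\mathcal P$ we denote the Stokes operator and the Helmholtz projection. The number $M$ is a fixed upper bound for $\int n$. Unless stated otherwise, constants $C$ depend only on $\Omega$, $M$ and, once it has been fixed, $x_0$.

\subsection{Local existence and extensibility}
\begin{lemma}\label{lem:loc}
Assume \eqref{IR}. Then \eqref{sys} has a unique maximal classical solution with positive $n,c\in C^{2,1}(\bO\times[0,\Tm))$ and $u\in C^0([0,\Tm);D(A^{7/8}))\cap C^{2,1}(\bO\times(0,\Tm))$. It satisfies $\int n=\int n_0$. If $\|\nabla c\|_\infty+\|\nabla u\|_2$ is bounded on $(0,\Tm)$, then $\Tm=\infty$ and $n,c,u$ are bounded.
\end{lemma}
\begin{bew}
The first equation is uniformly parabolic while $n$ is positive. The usual fixed point argument (see \cite[Lemma 3.1]{B} and \cite{B2}) thus gives a unique solution, which can be continued as long as $\|n\|_\infty+\|1/n\|_\infty+\|c\|_{W^{1,\infty}}+\|A^{7/8}u\|_2$ is bounded.

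Let $\|\nabla c\|_\infty+\|\nabla u\|_2$ be bounded. Moser iteration (\cite[Lemma A.1]{TW}), to which the transport term does not contribute, bounds $n$, and then comparison bounds $c$. Since $\|(u\cdot\nabla)u\|_2\le C\|u\|_\infty$ is sublinear in $\|A^{7/8}u\|_2$, the variation-of-constants formula bounds the latter and shows that $u$ is H\"older continuous. Suppose that $\Tm<\infty$. By \cite{B3}, a bounded solution of $n_t=\Delta n^{4/3}+\nabla\cdot(nw)$ with bounded $w$, no-flux boundary conditions and H\"older continuous initial data is H\"older continuous in $\bO\times[0,\Tm]$. Schauder theory now bounds $\Delta c$, and comparison gives $n\ge e^{-Ct}\min n_0$. This contradicts maximality.
\end{bew}

\subsection{The free energy}
We call $(n,c)$ \emph{admissible} if $n,c\in C^2(\bO)$ are positive, $\partial_\nu c=0$ and $\int n\le M$. For such pairs let
\begin{gather*}
\mu:=4n^{1/3}-c,\qquad f:=\Delta c-c+n,\qquad N:=\int n^{4/3},\qquad E:=\int\big(|\nabla c|^2+c^2\big),\\
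G:=\int nc-3N,\qquad F:=\tfrac12E-G,\qquad D:=\int n|\nabla\mu|^2+\int f^2.
\end{gather*}
We have $\|n\|_{6/5}\le\|n\|_1^{1/3}N^{1/2}$ and hence $\int nc\le C\sqrt{NE}$. Together with elliptic regularity this gives
\begin{equation}\label{basic}
-F\le CE,\qquad N\le C(E+F_+),\qquad\|c\|_{W^{2,2}}\le C\|n-f\|_2.
\end{equation}

\begin{lemma}\label{lem:energy}
On $(0,\Tm)$,
\[
F'+D=-\int(n-f)\,u\cdot\nabla c,\qquad G'\ge-\|n\|_2\|f\|_2,\qquad E'\le\tfrac12\|n-u\cdot\nabla c\|_2^2.
\]
\end{lemma}
\begin{bew}
The first two equations read $n_t+u\cdot\nabla n=\nabla\cdot(n\nabla\mu)$ and $c_t+u\cdot\nabla c=f$. The transport terms cancel in $G'$, so $G'=\int n|\nabla\mu|^2+\int nf$. Moreover, $E'=2\int(n-f)(f-u\cdot\nabla c)$. The first two claims follow. For the third, write $f-u\cdot\nabla c=(n-u\cdot\nabla c)-(n-f)$ and use Young's inequality.
\end{bew}

\subsection{Regularity at a prescribed scale}
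For $\sigma\ge1$ we measure regularity at the length scale $1/\sigma$ by
\[
Y_\sigma:=\sigma^{-9/4}\|n\|_4+\sigma^{-2}\|\nabla c\|_\infty+\sigma^{-17/8}[\nabla c]_{C^{1/8}(\bO)}.
\]
The important feature of the next estimate is its sublinear dependence on $a$.

\begin{lemma}\label{lem:smooth}
For each $h>0$ there is $C(h)>0$ with the following property. Let $\sigma,a\ge1$ and $t\in[0,\Tm)$ be such that
\[
N+E+\|\nabla u\|_2^2\le h\sigma\quad\text{and}\quad\|\nabla c\|_\infty\le a\sigma^2\qquad\text{on }I:=[(t-\sigma^{-2})_+,t].
\]
Put $a':=\sigma^{-9/4}(\|n_0\|_4+\|c_0\|_{W^{2,4}})$ if $t<\sigma^{-2}$, and $a':=0$ otherwise. Then $Y_\sigma(t)\le C(h)(a^{6/7}+a')$.
\end{lemma}
\begin{bew}
Constants may depend on $h$. Testing the first equation by $n^3$ and applying Sobolev's inequality to $n^{13/6}$, we obtain
\[
\ddt\int n^4+\frac1C\|n\|_{13}^{13/3}\le Ca^2\sigma^4\int n^{11/3}+C\qquad\text{on }I.
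\]
By H\"older's inequality, $\|n\|_4^{35/6}\le N^{9/8}\|n\|_{13}^{13/3}$ and $\int n^{11/3}\le N^{1/8}\|n\|_4^{7/2}$. Thus $y:=\sigma^{-9}\int n^4$ satisfies
\[
y'\le\sigma^3\big(Ca^2y^{7/8}+C-\tfrac2Cy^{35/24}\big)\le\sigma^3\big(C'a^5-\tfrac1Cy^{35/24}\big).
\]
Let $t_1:=t-\frac12\sigma^{-2}$ if $t\ge\sigma^{-2}$, and $t_1:=0$ otherwise. Since the damping is superlinear, ODE comparison gives $\|n\|_4\le C(a^{6/7}+a')\sigma^{9/4}$ on $[t_1,t]$. On the same interval,
\[
\|u\cdot\nabla c\|_4\le\|u\|_6\|\nabla c\|_2^{1/6}\|\nabla c\|_\infty^{5/6}\le Ca^{5/6}\sigma^{9/4},\qquad\|c\|_6\le C\sigma^{1/2}.
\]
For $q\in\{4,6\}$ and $\tau\in(0,1]$ the Neumann heat semigroup satisfies (see \cite{Lu})
\[
\|\nabla e^{\tau(\Delta-1)}w\|_\infty+\tau^{1/16}[\nabla e^{\tau(\Delta-1)}w]_{C^{1/8}}\le C\tau^{-\frac12-\frac3{2q}}\|w\|_q.
\]
We apply this in the variation-of-constants formula for $c$ on $[t_1,t]$, with $q=6$ for the initial term and $q=4$ for the source $n-u\cdot\nabla c$. If $t_1=0$, we first write the initial term as $e^{\sigma^{-2}(\Delta-1)}c_0-\int_t^{\sigma^{-2}}e^{\tau(\Delta-1)}(\Delta-1)c_0\,\mathrm d\tau$. The claim follows.
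\end{bew}

\section{Concentration near ground states}\label{sec3}
No time variable appears in this section.

\subsection{Ground states and rescaling}
Let $\Gamma(y):=\frac1{4\pi|y|}$. The \emph{ground states} are the functions $8s^3\theta^3(s|y-z|)$, with $s>0$ and $z\in\R^3$, extended by zero for $s|y-z|\ge\xi_1$. All of them have mass $M_c$. We use two known facts.
\begin{enumerate}[(A)]
\item (\cite[Section 3]{BCL}) Every nonnegative $\rho\in L^1\cap L^{4/3}(\R^3)$ satisfies
\[\int_{\R^3}\rho\,(\Gamma*\rho)\le6\big(\|\rho\|_{L^1}/M_c\big)^{2/3}\int_{\R^3}\rho^{4/3}.\]
If $\|\rho\|_{L^1}=M_c$, equality holds exactly for the ground states.
\item (\cite[Theorem 2.2]{CHVY}) If $\rho\in L^1\cap L^\infty(\R^3)$ is nonnegative, $\rho^{4/3}\in W^{1,2}_{loc}$ and $\nabla\rho^{4/3}=\rho\nabla(\Gamma*\rho)$, then $\rho$ is radially nonincreasing about some point.
\end{enumerate}

Let $\Hh$ be $\R^3$ or the half-space $\{y_3>0\}$, and let $\mm_\Hh$ be $M_c$ or $\frac{M_c}2$, respectively. We write $B_L:=\{y\in\Hh:|y|<L\}$. Let $U$ be the ground state centred at $0$ for which $V:=\Gamma*U$ satisfies $\int_\Hh|\nabla V|^2=1$. If $R$ is the radius of the support of $U$ and $\Lambda$ is the value of $V$ at $|y|=R$, then $\partial_rV<0$ for $r=|y|>0$, and
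\begin{equation}\label{UV}
4U^{1/3}=(V-\Lambda)_+,\qquad V=\frac{\Lambda R}{|y|}\ \text{ for }|y|\ge R,\qquad\int_\Hh UV=6\int_\Hh U^{4/3}=1.
\end{equation}
By (A), the Cauchy--Schwarz and Young inequalities, and even reflection,
\begin{equation}\label{sharp}
\int_\Hh\rho v\le\Big(\frac{\|\rho\|_{L^1(\Hh)}}{\mm_\Hh}\Big)^{1/3}\Big(3\int_\Hh\rho^{4/3}+\frac12\int_\Hh|\nabla v|^2\Big)
\end{equation}
for nonnegative $\rho\in L^1\cap L^{4/3}(\Hh)$ and $v\in L^6(\Hh)$ with $\nabla v\in L^2(\Hh)$. If equality holds with $\|\rho\|_{L^1(\Hh)}=\mm_\Hh$ and $\int_\Hh|\nabla v|^2=1$, then $(\rho,v)$ arises from $(U,V)$ by a translation preserving $\Hh$.

For $x\in\Omega$ let $\Psi_x(y):=x+y$. For $x\in\partial\Omega$ let $\Psi_x$ denote boundary normal coordinates centred at $x$, so that $y_3$ is the distance to $\partial\Omega$ and $D\Psi_x(0)$ is orthogonal. Given $x$ and $\sigma$, we put
\[
\hat n(y):=\sigma^{-3}n(\Psi_x(y/\sigma)),\qquad\hat c(y):=\sigma^{-1}c(\Psi_x(y/\sigma)).
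\]
Given $\sigma_k\to\infty$, a \emph{frame} is a sequence $(x_k)\subset\bO$ such that either $\sigma_k\dist(x_k,\partial\Omega)\to\infty$ or all $x_k$ lie on $\partial\Omega$. We take $\Hh=\R^3$ in the first case and the half-space in the second. The rescaled metrics then converge to the Euclidean one on every $B_L$. Each sequence in $\bO$ has a subsequence which stays within distance $O(1/\sigma_k)$ of a frame.

The following estimates say that regions without concentrated mass are negligible. For $S\subset\Omega$ let
\[
\omega_\sigma(S):=\sup_{x\in S}\int_{\Omega\cap B(x,1/\sigma)}n.
\]

\begin{lemma}\label{lem:vanish}
Let $(n,c)$ be admissible, $\sigma\ge1$, $h>0$, $S\subset\Omega$ measurable and $\omega:=\omega_\sigma(S)$.
\begin{enumerate}[i)]
\item If $N+E\le h\sigma$, then $\int_Snc\le C(h)\omega^{1/9}\sigma$.
\item If $\|n\|_2^2\le h\sigma^3$, then $\int|\nabla n^{5/6}|^2\le C(h)\sigma(\sigma^3+D)$ and $\int_Sn^2\le C(h)\omega^{1/2}(\sigma^3+D)$.
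\end{enumerate}
\end{lemma}
\begin{bew}
Cover $S$ by sets $Q_i=\Omega\cap B(x_i,1/\sigma)$ with $1/\sigma$-separated centres $x_i\in S$. The doubled balls have bounded overlap, so cutting off and using Sobolev's inequality gives
\begin{equation}\label{cover}
\sum_i\|w\|_{L^6(Q_i)}^2\le C\big(\|\nabla w\|_2^2+\sigma^2\|w\|_2^2\big).
\end{equation}
i) Take $w=(c-\kappa\sigma)_+$ with $\kappa=\omega^{1/9}$. Then $\|w\|_2^2\le(\kappa\sigma)^{-4}\|c\|_6^6\le C\kappa^{-4}\sigma^{-1}$, whence
\[
\int_Snc\le\kappa\sigma M+\sum_i\omega^{1/3}\Big(\int_{Q_i}n^{4/3}\Big)^{1/2}\|w\|_{L^6(Q_i)}\le C\sigma\big(\kappa+\omega^{1/3}\kappa^{-2}\big).
\]
ii) Interpolation gives $\|n\|_{3/2}\le C\sigma$ and $\int n^{5/3}\le C\sigma^2$. By \eqref{basic}, $\int n|\nabla c|^2\le\|n\|_{3/2}\|\nabla c\|_6^2\le C\sigma(\sigma^3+D)$. The first claim follows because $|\nabla n^{5/6}|^2$ is a constant multiple of $n|\nabla\mu+\nabla c|^2$. Taking $w=n^{5/6}$ in \eqref{cover}, we obtain
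\[
\int_Sn^2\le\sum_i\Big(\int_{Q_i}n\Big)^{3/4}\|w\|_{L^6(Q_i)}^{3/2}\le C(\omega^2M)^{1/4}\big(\sigma(\sigma^3+D)\big)^{3/4}\le C\omega^{1/2}(\sigma^3+D).\qedhere
\]
\end{bew}

\subsection{Limits of small dissipation}
\begin{lemma}\label{lem:steady}
Let $(n_k,c_k)$ be admissible and let $\sigma_k\to\infty$ be such that $\|n_k\|_2^2=O(\sigma_k^3)$ and $D_k=o(\sigma_k^3)$. Then in every frame a subsequence of $(\hat n_k)$ converges in $L^1(B_L)$, for all $L$, to some $\rho$ with $\int_\Hh\rho\in\{0,\mm_\Hh\}$.
\end{lemma}
\begin{bew}
By Lemma \ref{lem:vanish} ii), Sobolev's inequality and \eqref{basic}, the functions $\hat n_k^{5/6}$ are bounded in $W^{1,2}\cap L^6(B_L)$ and the fields $\nabla\hat c_k$ are bounded in $L^6(B_L)$, asymptotically uniformly in $L$. Along a subsequence, therefore, $\hat n_k\to\rho$ in $L^2(B_L)$ and $\nabla\hat c_k\rightharpoonup\nabla v$ in $L^6(B_L)$, where $\rho\in L^1\cap L^5(\Hh)$ and $\nabla v\in L^6(\Hh)$. Furthermore,
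\[
\|\nabla\hat n_k^{4/3}-\hat n_k\nabla\hat c_k\|_{L^1(B_L)}\le C\big(\sigma_k^{-4}D_k\big)^{1/2}\to0,\qquad\sigma_k^{-3}\|f_k\|_2^2\to0,\qquad\sigma_k^{-3}\|c_k\|_\infty\to0,
\]
the last by \eqref{basic}. Passing to the limit in the weak form of the Neumann problem $-\Delta c_k=n_k-f_k-c_k$, and reflecting evenly if $\Hh\ne\R^3$, we obtain
\[
\nabla\rho^{4/3}=\rho\nabla v,\qquad-\Delta v=\rho\qquad\text{in }\R^3.
\]
The field $\nabla v-\nabla(\Gamma*\rho)$ is harmonic and belongs to $L^6$, so it vanishes. Hence $\nabla v$ is bounded and $\nabla\rho^{4/3}\in L^5$, so that $\rho$ is bounded and continuous. By (B), $\rho$ is radially nonincreasing. On the connected set $\{\rho>0\}$ the function $w=4\rho^{1/3}$ differs from $v$ by a constant, and is thus a regular radial solution of $-\Delta w=w^3/64$. Consequently $\rho$ is zero or a ground state.
\end{bew}

\subsection{Limits of bounded energy}
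\begin{lemma}\label{lem:profile}
Let $(n_k,c_k)$ be admissible with $\sup_kF_k<\infty$ and $\sigma_k:=E_k\to\infty$, and let $n_k$ converge weakly-$\star$ to a measure $\zeta$ on $\bO$.
\begin{enumerate}[i)]
\item There is $x\in\bO$ with $\zeta(\{x\})\ge\mm(x)$.
\item Suppose that $x_0$ is the only atom of $\zeta$ and that $\zeta(\{x_0\})=\mm(x_0)$. Then along a subsequence $F_k/E_k\to0$, and there is a frame $x_k\to x_0$ with $\mm_\Hh=\mm(x_0)$ in which $\hat n_k\to U$ in $L^{4/3}(B_L)$ and $\hat c_k\to V$ in $L^2(B_L)$ for all $L$. In each frame $(x_k')$ with $\sigma_k|x_k'-x_k|\to\infty$ we have $\hat c_k\to0$ in $L^2(B_L)$.
\end{enumerate}
\end{lemma}
\begin{bew}
We pass to subsequences freely. By \eqref{basic} we may assume that $N_k/\sigma_k\to N_\infty<\infty$. In any frame, $\hat n_k\rightharpoonup\rho$ in $L^{4/3}(B_L)$, while $\hat c_k\to v$ weakly in $W^{1,2}(B_L)$ and strongly in $L^4(B_L)$, with $v\in L^6(\Hh)$. In particular $\int_{B_L}\hat n_k\hat c_k\to\int_{B_L}\rho v$.

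We select frames $(x_k^j)_k$ with limits $(\rho_j,v_j)$ on $\Hh_j$ inductively. When $J\ge0$ frames have been chosen, let
\[
\omega^J:=\lim_{L\to\infty}\lim_{k\to\infty}\omega_{\sigma_k}\Big(\Omega\setminus\bigcup_{j\le J}B(x_k^j,L/\sigma_k)\Big),
\]
computed for the density $n_k$. If $\omega^J=0$ we stop. Otherwise there is a further frame whose distance from the previous ones, multiplied by $\sigma_k$, tends to infinity, and for which $\|\rho_{J+1}\|_{L^1}\ge\omega^J$. Since the frames separate,
\[
\sum_j\|\rho_j\|_{L^1}\le M,\qquad\sum_j\int_{\Hh_j}\rho_j^{4/3}\le N_\infty,\qquad\sum_j\int_{\Hh_j}|\nabla v_j|^2\le1.
\]
Thus $\omega^J\to0$ if the process does not stop. Put $q_j:=(\|\rho_j\|_{L^1}/\mm_{\Hh_j})^{1/3}$. The upper bound on $F_k$, Lemma \ref{lem:vanish} i) and \eqref{sharp} yield
\begin{equation}\label{chain}
\frac12+3N_\infty\le\lim_{k\to\infty}\frac1{\sigma_k}\int n_kc_k=\sum_j\int_{\Hh_j}\rho_jv_j\le\max_jq_j\cdot\Big(\frac12+3N_\infty\Big).
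\end{equation}
Hence some $q_j\ge1$. The masses of all profiles whose frames converge to a point $x$ add up to at most $\zeta(\{x\})$, and half-space frames converge to boundary points. This proves i).

In the situation of ii) there can be only one profile, and it satisfies $q_1=1$ and $\mm_{\Hh_1}=\mm(x_0)$. All inequalities leading to \eqref{chain} are then equalities. Therefore $F_k/E_k\to0$, $\int_{\Hh_1}|\nabla v_1|^2=1$, $\int_{\Hh_1}\rho_1^{4/3}=N_\infty$, and after recentring the frame $(\rho_1,v_1)=(U,V)$. The convergence of $\hat n_k$ is strong because the norms converge. Finally, $V$ carries the whole Dirichlet integral, so the limit of $\hat c_k$ in any distant frame is constant and belongs to $L^6$.
\end{bew}

Until the end of Section \ref{sec5} we fix $x_0\in\bO$ and $M>\mm:=\mm(x_0)$, and we let $\Hh,U,V,R,\Lambda$ be the objects with $\mm_\Hh=\mm$. For $0\le\eta<M-\mm$ put
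\[
\zeta_\eta:=(\mm+\eta)\delta_{x_0}+\frac{M-\mm-\eta}{|\Omega|}\,\mathrm dx,\qquad
d(\zeta,\zeta'):=\sup_{\|\psi\|_{C^1(\bO)}\le1}\int_{\bO}\psi\,\mathrm d(\zeta-\zeta').
\]
The distance $d$ metrizes weak-$\star$ convergence of nonnegative measures, and $d(\zeta_\eta,\zeta_0)\le2\eta$.

\begin{definition}
An admissible pair is \emph{$\eps$-concentrated} if $E\ge1/\eps$, $-\eps E\le F\le0$, and there is a centre $x\in\bO$ with $|x-x_0|\le\eps$ and $\mm(x)=\mm$ such that, for $\sigma=E$,
\begin{equation}\label{close}
\|\hat n-U\|_{L^{4/3}(B_{5R})}+\|\hat c-V\|_{C^1(\overline{B_{5R}})}\le\eps,\qquad\{c>\tfrac14\Lambda E\}\subset\Psi_x\big(\overline{B_{5R}}/E\big).
\end{equation}
\end{definition}
We always take $\eps\le1$ so small that $\Psi_x$ is $2$-bi-Lipschitz on $\overline{B_{5R}}/E$, and $\eps<\frac12\dist(x_0,\partial\Omega)$ if $x_0\in\Omega$.

\begin{lemma}\label{lem:close}
For all $a\geq1$ and $\eps>0$ there is $\eta_0>0$ such that every admissible pair with $F\le0$, $E\ge1/\eta_0$, $Y_E\le a$ and $d(n,\zeta_0)\le\eta_0$ is $\eps$-concentrated.
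\end{lemma}
\begin{bew}
Otherwise Lemma \ref{lem:profile} ii) applies to a sequence of counterexamples. Because $Y_E\le a$, the convergence of $\hat c_k$ takes place in $C^1(\overline{B_L})$ in every frame. The limit is $V$ in the distinguished frame and zero in all distant frames. As $V\le\Lambda/5$ for $|y|\ge5R$, the pairs are $\eps$-concentrated for large $k$, a contradiction.
\end{bew}

\section{The mass in the potential well}\label{sec4}
For an admissible pair let
\[
\lambda:=\tfrac14\Lambda E,\qquad b:=\tfrac1{64}(c-\lambda)_+^3,\qquad\cM:=\int\min\{n,b\}.
\]
Since $\nabla b^{4/3}=b\nabla c$, the density $b$ is in equilibrium with $c$. By \eqref{UV}, the ground state itself corresponds to the higher level $\Lambda E$. Thus $b$ leaves room for surplus mass, and $\cM$ counts the cells held in the well. A surplus forces dissipation:

\begin{lemma}\label{lem:coercive}
For $a\geq 1$ and $\eps,\eta>0$ there is $K\ge1$ such that every $\eps$-concentrated pair with $Y_E\le a$, $E\ge K$ and $\cM\ge\mm+\frac\eta2$ satisfies $E^3\le KD$.
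\end{lemma}
\begin{bew}
Otherwise there are such pairs with $\sigma_k:=E_k\to\infty$ and $D_k=o(\sigma_k^3)$. By \eqref{basic}, $\|n_k\|_2^2\le\|n_k\|_4N_k^{3/4}\le Ca\sigma_k^3$. The centres form a frame with $\mm_\Hh=\mm$, in which the limit from Lemma \ref{lem:steady} has mass at most $\mm$. By the inclusion in \eqref{close}, however, it has mass at least $\mm+\frac\eta2$ in $B_{5R}$.
\end{bew}

Cells can be lost from the well only where $n>b$. On that set the dissipation controls $b$, and it does so with the scale $E^4$ rather than $E^3$. The gain reflects that the cells relax faster than the signal.

\begin{lemma}\label{lem:edge}
There are $\eps_0>0$ and $C>0$ such that every $\eps$-concentrated pair with $\eps\le\eps_0$ satisfies
\[
\int_{\{n>b\}}(c-\lambda)_+^4\le CE\Big(\frac D{E^4}\Big)^{4/5}.
\]
\end{lemma}
\begin{bew}
On $B_{5R}$ let
\[
p:=4\hat n^{1/3},\qquad\hat\mu:=p-\hat c,\qquad\Theta:=\Big(p-\big(\hat c-\tfrac\Lambda2\big)_+\Big)_+.
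\]
Then $0\le\Theta\le p$ and $\int_{B_{5R}}p^3|\nabla\hat\mu|^2\le CD/E^4$.

Let $\eps_0\le\Lambda/4$. On $B_R$ we then have $\hat c-\frac\Lambda2\ge4U^{1/3}+\frac\Lambda4$. Hence $\Theta=(\hat\mu+\frac\Lambda2)_+$ there, and $|\nabla\Theta^{5/2}|\le\frac52p^{3/2}|\nabla\hat\mu|$. Moreover, $\Theta>0$ implies $\hat n-U>(\Lambda/16)^3$. By \eqref{close}, $\Theta$ thus vanishes on at least half of $B_R$ if $\eps_0$ is small, and Poincar\'e's inequality gives $\int_{B_R}\Theta^5\le CD/E^4$.

For small $\eps_0$, \eqref{close} also ensures that $\partial_r\hat c<0$ for $\frac R2\le r\le5R$. Almost everywhere in this annulus where $\Theta>0$, we have $\partial_r\Theta=\partial_r\hat\mu$ if $\hat c>\frac\Lambda2$, and $\partial_r\Theta=\partial_r\hat\mu+\partial_r\hat c$ otherwise. In both cases
\[
\partial_r\Theta^{5/2}\le\tfrac52p^{3/2}|\nabla\hat\mu|.
\]
For unit vectors $e\in\Hh$ and $\frac R2<r'<R<r<5R$ it follows that
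\[
\Theta^5(re)\le2\Theta^5(r'e)+C\int_{R/2}^{5R}\big(p^3|\nabla\hat\mu|^2\big)(se)\,\mathrm ds.
\]
Integration in $r'$, $r$ and $e$ yields $\int_{B_{5R}}\Theta^5\le CD/E^4$.

By \eqref{close}, the set $\{n>b>0\}$ corresponds to the part of $\overline{B_{5R}}$ where $p>\hat c-\frac\Lambda4>0$. There $\Theta\ge\min\{\hat c-\frac\Lambda4,\frac\Lambda4\}$, and since $\hat c\le V(0)+1$, we get $\hat c-\frac\Lambda4\le C\Theta$. The integral in question is therefore at most $CE\int_{B_{5R}}\Theta^4$, and H\"older's inequality completes the proof.
\end{bew}

We now turn to the evolution of $\cM$, using the $L^1$-contraction argument for the porous medium equation (\cite{Va}). The velocity drops out because it transports $n$ and $c$ alike.

\begin{lemma}\label{lem:kato}
Along any classical solution, $\cM$ is locally absolutely continuous and
\[
\cM'\ge\frac3{64}\int_{\{n>b\}}(c-\lambda)_+^2\,(f-\lambda')\qquad\text{a.e. in }(0,\Tm).
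\]
\end{lemma}
\begin{bew}
The functions $z:=n-b$ and $w:=n^{4/3}-b^{4/3}$ have the same sign, and $\partial_\nu w=0$. Since $\nabla b^{4/3}=b\nabla c$,
\[
z_t=\Delta w-\nabla\cdot\big(z(u+\nabla c)\big)-(b_t+u\cdot\nabla b),\qquad b_t+u\cdot\nabla b=\tfrac3{64}(c-\lambda)_+^2(f-\lambda').
\]
We integrate over $\{z>0\}$. Kato's inequality gives $\int_{\{w>0\}}\Delta w\le0$, and the second term contributes $-\int\nabla\cdot(z_+(u+\nabla c))=0$. It remains to note that $\cM=\int n_0-\int z_+$.
\end{bew}

\section{Collapse for supercritical mass}\label{sec5}
\subsection{Initial data}
\begin{lemma}\label{lem:data}
There is $a_0>0$ such that for each $\eta\in(0,\min\{\mm,M-\mm\})$ one can find pairs $(n_0,c_0)$ as in \eqref{IR}, of mass $M$ and depending on a large parameter $\sigma$, which satisfy
\begin{equation}\label{a0}
Y_E+E^{-9/4}\big(\|n_0\|_4+\|c_0\|_{W^{2,4}}\big)<a_0
\end{equation}
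as well as $F\to-\infty$, $d(n_0,\zeta_\eta)\to0$ and $\liminf\cM\ge\mm+\eta$ as $\sigma\to\infty$.
\end{lemma}
\begin{bew}
Let $\kappa:=1+\eta/\mm\in(1,2)$, and let $\chi\geq0$ be a smooth radial cut-off function which equals $1$ near $0$ and is supported in the chart $\Psi=\Psi_{x_0}$. Define
\[
n_0(\Psi(y)):=\kappa\sigma^3U(\sigma y)+\ell_\sigma,\qquad c_0(\Psi(y)):=\kappa\chi(y)\sigma V(\sigma y)+1,
\]
and extend these functions by the constants $\ell_\sigma$ and $1$. Here $\ell_\sigma$ is chosen such that $\int n_0=M$, so $\ell_\sigma\to(M-\mm-\eta)/|\Omega|>0$. We have $U\in W^{3,\infty}$, and radial functions of normal coordinates satisfy the Neumann condition. Thus \eqref{IR} holds, and clearly $d(n_0,\zeta_\eta)\to0$.

By \eqref{UV}, $\sigma V(\sigma y)=\Lambda R/|y|$ for $|y|\ge R/\sigma$, so the cut-off causes only bounded errors. Hence $E/\sigma\to\kappa^2$ and $F/\sigma\to\frac12(\kappa^{4/3}-\kappa^2)<0$, and \eqref{a0} holds for large $\sigma$ with $a_0$ independent of $\kappa$. Finally, $\sigma^{-3}b(\Psi(y/\sigma))$ converges locally uniformly to $\frac{\kappa^3}{64}(V-\frac{\kappa\Lambda}4)_+^3\ge\kappa U$. This gives $\liminf\cM\ge\kappa\mm$.
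\end{bew}

\subsection{An invariant region}
The constants are chosen in the following order. The precise requirements appear in the proofs below, and $C_a$ denotes constants which may also depend on $a$.
\begin{enumerate}[1.]
\item We take $a\geq\max\{1,a_0\}$ large and then $\eps\le\eps_0$ small. With $\eta_0$ from Lemma \ref{lem:close}, we let $\eta:=\frac14\min\{\eta_0,\mm,M-\mm\}$ and take $K$ from Lemma \ref{lem:coercive}.
\item We take $\beta\in(0,1)$ small and then $\delta>0$ small. So far nothing depends on $\phi$ or $u_0$.
\item Given $\phi$ with $|\nabla\phi(x_0)|\le\delta$, we fix $r_0>0$ such that $|\nabla\phi|\le2\delta$ on $\bO\cap\overline B(x_0,r_0)$, and such that $\nabla\phi\ne0$ on this set if $\nabla\phi(x_0)\ne0$. We pick $\omega_0\in(0,\mm)$ with $\|\nabla\phi\|_\infty^2\omega_0^{1/2}\le\delta^2$. Since $\zeta_\eta$ has bounded density away from $x_0$, there are $s_0>0$ and $\eta_1\in(0,\frac{\eta_0}2)$ such that $d(n,\zeta_\eta)\le\eta_1$ implies
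\begin{equation}\label{far}
\int_{\Omega\cap B(x,s_0)}n\le\omega_0\qquad\text{for all }x\in\bO\setminus B(x_0,r_0).
\end{equation}
\item Given $u_0$, we take $F_\star$ large.
\end{enumerate}
Let $\mathcal B$ be the set of all $(n_0,c_0)$ as in \eqref{IR} with mass $M$ which satisfy \eqref{a0} and
\[
F<-F_\star,\qquad d(n_0,\zeta_\eta)<\tfrac12\eta_1,\qquad\cM>\mm+\tfrac34\eta.
\]
It is nonempty by Lemma \ref{lem:data}. It is relatively open, because all these quantities are continuous on $L^4\times W^{2,4}$.

\begin{lemma}\label{lem:inv}
For $(n_0,c_0)\in\mathcal B$ we have
\begin{equation}\label{H}
F<-\tfrac12F_\star,\qquad Y_E<a,\qquad\|\nabla u\|_2^2<\beta E,\qquad d(n,\zeta_\eta)<\eta_1,\qquad\cM>\mm+\tfrac\eta2
\end{equation}
on $[0,\Tm)$. Moreover, $(n,c)(\cdot,t)$ is $\eps$-concentrated for all $t\in[0,\Tm)$, and
\begin{equation}\label{ode}
E^3\le KD\le-2KF',\qquad E'\le C_aE^3.
\end{equation}
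\end{lemma}
\begin{bew}
By \eqref{basic}, the inequality $F\le-\frac12F_\star$ makes $E$ as large as we wish. In particular \eqref{H} holds at $t=0$. Suppose that the non-strict version of \eqref{H} holds on some $[0,t_\star]\subset[0,\Tm)$. By continuity, it suffices to show that all five inequalities are then strict on $[0,t_\star]$.

\emph{Step 1: The energy.} We have $d(n,\zeta_0)\le\eta_1+2\eta\le\eta_0$. By Lemmas \ref{lem:close} and \ref{lem:coercive}, $(n,c)$ is $\eps$-concentrated and $E^3\le KD$. Furthermore,
\begin{equation}\label{L2}
\|n\|_2^2\le\|n\|_4N^{3/4}\le C_aE^3,\qquad
\|u\cdot\nabla c\|_2^2\le\|u\|_6^2\|\nabla c\|_2^{4/3}\|\nabla c\|_\infty^{2/3}\le C_a\beta E^3.
\end{equation}
Lemma \ref{lem:energy} therefore gives $E'\le C_aE^3$ and $F'+D\le C_aK\sqrt\beta\,D\le\frac12D$ for small $\beta$. This proves \eqref{ode} on $(0,t_\star)$ and shows that $F<-F_\star$. Since $|F|\le\eps E\le E$, we also obtain
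\begin{equation}\label{sum}
\int_0^tD\le2\eps E(t),\qquad\int_0^t\frac D{E^{1+\gamma}}\le2\int_0^t\frac{|F|'}{|F|^{1+\gamma}}\le\frac2\gamma F_\star^{-\gamma}\qquad(\gamma>0).
\end{equation}

\emph{Step 2: Regularity.} Fix $t\le t_\star$ and let $\sigma:=E(t)$. We have $\frac12E\le G\le\frac32E$, so Lemma \ref{lem:energy} and \eqref{L2} give $(G^{-1/2})'\le C_a\sqrt D$. For $s\in I:=[(t-\sigma^{-2})_+,t]$ it follows from \eqref{sum} that
\[
G(s)^{-1/2}\ge G(t)^{-1/2}-C_a\sigma^{-1}\sqrt{2\eps\sigma}\ge\tfrac12\sigma^{-1/2},
\]
provided that $\eps$ is small in terms of $a$. Hence
\begin{equation}\label{slow}
E(s)\le8E(t)\qquad\text{for }s\in I.
\end{equation}
On $I$ we thus have $\|\nabla c\|_\infty\le64a\sigma^2$ and $N+E+\|\nabla u\|_2^2\le h\sigma$, where $h$ depends only on $\Omega$ and $M$. If $0\in I$, then $a'\le8^{9/4}a_0$ by \eqref{a0} and \eqref{slow}. Lemma \ref{lem:smooth} yields $Y_E(t)\le C_1(a^{6/7}+a_0)$ with $C_1=C_1(\Omega,M)$. We choose $a$ so large that the right-hand side is smaller than $a$.

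\emph{Step 3: The velocity.} We test the fluid equation by $Au$ and use $\|(u\cdot\nabla)u\|_2\le C\|\nabla u\|_2^{3/2}\|Au\|_2^{1/2}$ to get
\[
\ddt\|\nabla u\|_2^2\le C\|\nabla u\|_2^6+C\|n\nabla\phi\|_2^2.
\]
Let $S:=\Omega\setminus B(x_0,r_0)$. As $E\ge1/s_0$, \eqref{far} gives $\omega_E(S)\le\omega_0$. By \eqref{L2} and Lemma \ref{lem:vanish} ii),
\[
\|n\nabla\phi\|_2^2\le4\delta^2\|n\|_2^2+\|\nabla\phi\|_\infty^2\int_Sn^2\le C_aK\delta^2D.
\]
Also $\|\nabla u\|_2^6\le\beta^3KD$. Consequently, by \eqref{sum},
\[
\|\nabla u(\cdot,t)\|_2^2\le\|\nabla u_0\|_2^2+C_aK(\beta^3+\delta^2)E(t)\le\tfrac12\beta E(t)
\]
if first $\beta$, then $\delta$ are small, and $F_\star$ is large.

\emph{Step 4: The distribution of mass.} For $\|\psi\|_{C^1}\le1$,
\begin{equation}\label{weak}
\Big|\ddt\int n\psi\Big|\le\int n|\nabla\mu|+\|n\|_{6/5}\|u\|_6\le C\big(\sqrt D+E\big)\le CK\frac D{E^{3/2}}.
\end{equation}
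By \eqref{sum}, $d(n(\cdot,t),n_0)\le CKF_\star^{-1/2}<\frac12\eta_1$ for large $F_\star$.

\emph{Step 5: The trapped mass.} We know that $\lambda'\le C_aE^3$ and $|\{c>\lambda\}|\le CE^{-3}$. Lemmas \ref{lem:kato} and \ref{lem:edge} and the inequality $E^3\le KD$ imply
\[
-\cM'\le C_aE^{1/2}\Big(\frac D{E^4}\Big)^{2/5}\big(\sqrt D+E^{3/2}\big)\le C_a\sqrt K\,\frac{D^{9/10}}{E^{11/10}}\le C_aK\frac D{E^{7/5}}.
\]
By \eqref{sum}, $\cM(t)\ge\cM(0)-C_aKF_\star^{-2/5}>\mm+\frac\eta2$ for large $F_\star$.
\end{bew}

\subsection{Blow-up rates}
In this subsection $(n_0,c_0)\in\mathcal B$, constants may depend on the solution, and $x(t)$ denotes a centre at time $t$.

\begin{lemma}\label{lem:rate}
The time $T:=\Tm$ is finite, and $\frac1C\le\sqrt{T-t}\,E(t)\le C$ for $t\in[0,T)$.
\end{lemma}
\begin{bew}
By \eqref{ode} and $|F|\le E$, we have $(|F|^{-2})'\le-1/K$. Hence $T<\infty$ and $|F(t)|^2\le K/(T-t)$. Since \eqref{ode} also gives $E'\le C|F|'$, the upper bound follows. If $E$ were bounded, \eqref{H} and Lemma \ref{lem:loc} would imply $T=\infty$. So $E(t_k)\to\infty$ for some $t_k\nearrow T$, and integrating $(E^{-2})'\ge-C$ over $(t,t_k)$ gives $E(t)^{-2}\le C(T-t)$.
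\end{bew}

For the fluid we use the following estimates (see \cite{Gi}), valid for $1<q\le r\le\infty$, $q<\infty$ and $s>0$:
\begin{equation}\label{stokes}
\|e^{-sA}\mathcal Pw\|_r\le Cs^{-\frac32(\frac1q-\frac1r)}\|w\|_q,\qquad
\|e^{-sA}\mathcal P\nabla\cdot w\|_r\le Cs^{-\frac12-\frac32(\frac1q-\frac1r)}\|w\|_q.
\end{equation}

\begin{lemma}\label{lem:u}
Statement iii) of Theorem \ref{theo:1} holds.
\end{lemma}
\begin{bew}
Let $t\ge\frac T2$ and $\tau:=T-t$. By \eqref{H} and Lemma \ref{lem:rate}, $\|u\|_6\le C\tau^{-1/4}$ and $\|n\|_4\le C\tau^{-9/8}$ on $[t-\tau,t]$. The variation-of-constants formula on this interval and \eqref{stokes}, with $u\otimes u$ estimated in $L^3$, give $\|u(\cdot,t)\|_8\le C\tau^{-5/16}$. Repeating this for $t\ge\frac34T$ with $u\otimes u$ estimated in $L^4$, we obtain $\|u(\cdot,t)\|_\infty\le C\tau^{-1/2}$.

Now let $\nabla\phi(x_0)\ne0$ and suppose that the lower bound fails. Then there are $t_k\nearrow T$ with $\sup_{s\le t_k}\|u(\cdot,s)\|_\infty=o(\sigma_k)$, where $\sigma_k:=E(t_k)$. The mass $\cM(t_k)>\omega_0$ lies within distance $C/\sigma_k$ of $x(t_k)$. By \eqref{far} we may thus assume that $x(t_k)\to x_\star\in\overline B(x_0,r_0)$, so that $e:=\nabla\phi(x_\star)\ne0$. For $s\in[-1,0]$ let
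\[
(\tilde n_k,\tilde c_k,\tilde u_k,\tilde f_k)(y,s):=(\sigma_k^{-3}n,\sigma_k^{-1}c,\sigma_k^{-1}u,\sigma_k^{-3}f)\big(x(t_k)+\sigma_k^{-1}y,\ t_k+\sigma_k^{-2}s\big).
\]
The spatial domains converge to a rotated copy $\Hh'$ of $\Hh$, and $\tilde u_k\to0$ uniformly. By \eqref{slow} and \eqref{H}, $\tilde n_k$ is bounded in $L^\infty((-1,0);L^1\cap L^4)$. Let $\rho$ be a weak limit. The fluid equation is invariant under \eqref{scaling}, so in the limit $\rho e$ annihilates all solenoidal test fields. This means that $\nabla\rho\times e=0$ in $\Hh'\times(-1,0)$. There is a direction orthogonal to $e$ along which $\Hh'$ is invariant. In this direction $\rho$ is constant, and being integrable, $\rho$ vanishes.

On the other hand,
\[
\partial_s\tilde c_k+\tilde u_k\cdot\nabla\tilde c_k=\tilde f_k,\qquad\tilde n_k=\tilde f_k-\Delta\tilde c_k+\sigma_k^{-2}\tilde c_k,\qquad\int_{-1}^0\|\tilde f_k\|_{L^2}^2\le2\eps,
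\]
the last by \eqref{sum}. As $\nabla\tilde c_k$ is bounded in $L^2$, we get $\|\tilde c_k(\cdot,s)-\tilde c_k(\cdot,0)\|_{L^2}\le\sqrt{2\eps}+o(1)$. Fix $\chi\in C_0^\infty(B_R)$ with $\int_\Hh\chi U=1$, and rotate it into $\Hh'$. By \eqref{close},
\[
\int_{-1}^0\int_{\Hh'}\chi\rho=-\int_{\Hh'}V\Delta\chi+O(\sqrt\eps)=1+O(\sqrt\eps),
\]
where the implied constant depends only on $\chi$. This is a contradiction if $\eps$ was chosen small enough.
\end{bew}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:1}}:]
Finite-time blow-up and iii) are contained in Lemmas \ref{lem:rate} and \ref{lem:u}. By \eqref{weak} and \eqref{sum}, $n(\cdot,t)$ has a weak-$\star$ limit as $t\nearrow T$. At each time, a mass of at least $\mm+\frac\eta2$ lies within distance $C/E(t)$ of $x(t)$. Every accumulation point of $x(t)$ as $t\nearrow T$ is therefore an atom of at least this mass. It lies on $\partial\Omega$ if $x_0$ does, and within distance $\eps$ of $x_0$ in any case. This proves i).

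The same localization and H\"older's inequality give $\|n\|_p\ge\frac1CE^{3(1-1/p)}$. The matching upper bound follows by interpolation between $\|n\|_1=M$ and $\|n\|_4\le aE^{9/4}$. Finally, $\int n|\nabla c|\le MaE^2$, while \eqref{close} gives $\int n|\nabla c|\ge\frac1CE^2$ for small $\eps$. Lemma \ref{lem:rate} now yields ii).
\end{proof}

\section{Boundedness for subcritical mass}\label{sec6}
In this section $M<\frac{M_c}2$. There is then too little mass to form a ground state, and the dissipation is coercive without any further condition.

\begin{lemma}\label{lem:sub}
There is $K\geq1$ such that $\|n\|_2^2\le K(D+1)$ for all admissible pairs.
\end{lemma}
\begin{bew}
Otherwise there are admissible pairs with $\sigma_k:=\|n_k\|_2^{2/3}\to\infty$ and $D_k=o(\sigma_k^3)$. By Lemma \ref{lem:vanish} ii), $\omega_{\sigma_k}(\Omega)$ stays away from zero. In a suitable frame the limit in Lemma \ref{lem:steady} is thus nonzero, and so its mass is at least $\frac{M_c}2>M$. This is impossible.
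\end{bew}

Mass conservation controls the velocity in the scale-invariant Lorentz space $L^{3,\infty}$. The argument is that of Meyer \cite{Me} and Yamazaki \cite{Ya}.

\begin{lemma}\label{lem:lorentz}
If $\|u_0\|_3+\|\nabla\phi\|_\infty\int n_0\le\delta$ and $\delta$ is small in terms of $\Omega$, then $\|u\|_{L^{3,\infty}}\le C\delta$ on $[0,\Tm)$.
\end{lemma}
\begin{bew}
Fix $t$ and let $H:=\delta+\sup_{s\le t}\|u(\cdot,s)\|_{L^{3,\infty}}^2$. We write $u(\cdot,t)=e^{-tA}u_0+\int_0^tw(s)\,\mathrm ds$ with
\[
w(s):=e^{-sA}\mathcal P\big(n\nabla\phi-\nabla\cdot(u\otimes u)\big)(\cdot,t-s).
\]
By \eqref{stokes}, duality and real interpolation, solenoidal fields $\psi$ satisfy
\[
\|e^{-sA}\psi\|_\infty+\|\nabla e^{-sA}\psi\|_{L^{3,1}}\le Cs^{-\frac3{2q}}\|\psi\|_q\qquad\text{for }q\in\{2,\tfrac65\}.
\]
Since $n\nabla\phi$ in $L^1$ and $u\otimes u$ in $L^{3/2,\infty}$ are bounded by $CH$, it follows that $\|w(s)\|_2\le CHs^{-3/4}$ and $\|w(s)\|_6\le CHs^{-5/4}$. Given $\ell>0$, we split the time integral at $\tau=(H/\ell)^2$ and obtain
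\[
\Big|\Big\{\Big|\int_0^tw\Big|>2\ell\Big\}\Big|\le C\big(H^2\tau^{1/2}\ell^{-2}+H^6\tau^{-3/2}\ell^{-6}\big)\le CH^3\ell^{-3}.
\]
Thus $\|u(\cdot,t)\|_{L^{3,\infty}}\le CH$, and a continuity argument concludes the proof.
\end{bew}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:2}}:]
The H\"older and Sobolev inequalities in Lorentz spaces give $\|vw\|_2\le C\|v\|_{L^{3,\infty}}\|w\|_{W^{1,2}}$. By Lemma \ref{lem:lorentz} and \eqref{basic}, therefore,
\[
\|u\cdot\nabla c\|_2\le C\delta\|n-f\|_2,\qquad\|(u\cdot\nabla)u\|_2\le C\delta\|Au\|_2.
\]
If $\delta$ is small in terms of $\Omega$ and $M$, then Lemmas \ref{lem:energy} and \ref{lem:sub} and testing the fluid equation by $Au$ yield
\[
F'+\tfrac12D\le1,\qquad\ddt\|\nabla u\|_2^2+\|Au\|_2^2\le C\|\nabla\phi\|_\infty^2(D+1).
\]
From here on constants may depend on $\phi$ and the initial data. By \eqref{basic} and Lemma \ref{lem:sub}, $F\le3N+\frac12E\le C(D+1)$. For small $\gamma>0$, the function $z:=F+\gamma\|\nabla u\|_2^2$ thus satisfies $z'+z/C\le C$ and is bounded from above. In particular $F$ is bounded from above. Since $M<\frac{M_c}2$, Lemma \ref{lem:profile} i) shows that $E$ is bounded. By \eqref{basic}, so are $N$ and $-F$, and hence also $\|\nabla u\|_2$.

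For $t<\Tm$ we now apply Lemma \ref{lem:smooth} at all times $s\le t$, with $\sigma=1$ and $a:=1+\sup_{s\le t}\|\nabla c(\cdot,s)\|_\infty$. This gives $a\le C(a^{6/7}+1)$ with $C$ independent of $t$. Thus $\nabla c$ is bounded, and Lemma \ref{lem:loc} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}:]
Theorem \ref{theo:2} applies to any given $\phi$ if the mass is small enough, so $M_\star(\phi)>0$. It also shows that $\liminf M_\star(\phi)\ge\frac{M_c}2$ as $\|\nabla\phi\|_\infty\to0$. Theorem \ref{theo:1} with $x_0\in\partial\Omega$ and $u_0=0$ gives $\limsup M_\star(\phi)\le\frac{M_c}2$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{B} T. Black. Global very weak solutions to a chemotaxis-fluid system with nonlinear diffusion. \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{B2} T. Black. Absence of dead-core formations in chemotaxis systems with degenerate diffusion. arXiv:2409.14890.
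\bibitem{B3} T. Black. Refining H\"older regularity theory in degenerate drift-diffusion equations. arXiv:2410.03307.
\bibitem{BCL} A. Blanchet, J. A. Carrillo, Ph. Lauren\c cot. Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions. \emph{Calc. Var. Partial Differential Equations} 35 (2009).
\bibitem{BL} A. Blanchet, Ph. Lauren\c cot. The parabolic-parabolic Keller--Segel system with critical diffusion as a gradient flow in $\R^d$, $d\ge3$. \emph{Comm. Partial Differential Equations} 38 (2013).
\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao. Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. \emph{Invent. Math.} 218 (2019).
\bibitem{CS} T. Cie\'slak, C. Stinner. Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller--Segel system in higher dimensions. \emph{J. Differential Equations} 252 (2012).
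\bibitem{DWZ} L. Du, Y. Wang, Y. Zhang. On the optimal mass threshold for the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations. arXiv:2611.09160.
\bibitem{Gi} Y. Giga. Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system. \emph{J. Differential Equations} 62 (1986).
\bibitem{HIY} T. Hashira, S. Ishida, T. Yokota. Finite-time blow-up for quasilinear degenerate Keller--Segel systems of parabolic-parabolic type. \emph{J. Differential Equations} 264 (2018).
\bibitem{HKY} Z. Hu, A. Kiselev, Y. Yao. Suppression of chemotactic singularity by buoyancy. \emph{Geom. Funct. Anal.} 35 (2025).
\bibitem{ISY} S. Ishida, K. Seki, T. Yokota. Boundedness in quasilinear Keller--Segel systems of parabolic-parabolic type on non-convex bounded domains. \emph{J. Differential Equations} 256 (2014).
\bibitem{KS} E. F. Keller, L. A. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.} 26 (1970).
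\bibitem{KX} A. Kiselev, X. Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.} 222 (2016).
\bibitem{LM} Ph. Lauren\c cot, N. Mizoguchi. Finite time blowup for the parabolic-parabolic Keller--Segel system with critical diffusion. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).
\bibitem{Le} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934).
\bibitem{LZ} Z. Li, T. Zhou. Finite-time blowup for Keller--Segel--Navier--Stokes system in three dimensions. \emph{Comm. Math. Phys.} 406 (2025).
\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, I. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem{Lu} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems.} Birkh\"auser, 1995.
\bibitem{MR} F. Merle, P. Rapha\"el. The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation. \emph{Ann. of Math.} 161 (2005).
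\bibitem{Me} Y. Meyer. Wavelets, paraproducts, and Navier--Stokes equations. In \emph{Current Developments in Mathematics 1996}, International Press.
\bibitem{TW} Y. Tao, M. Winkler. Boundedness in a quasilinear parabolic-parabolic Keller--Segel system with subcritical sensitivity. \emph{J. Differential Equations} 252 (2012).
\bibitem{Va} J. L. V\'azquez. \emph{The Porous Medium Equation.} Oxford University Press, 2007.
\bibitem{WWZ} W. Wang, D. Wei, Z. Zhang. Critical mass threshold for the 2D Patlak--Keller--Segel--Navier--Stokes system. arXiv:2606.02070.
\bibitem{We} M. I. Weinstein. On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations. \emph{Comm. Partial Differential Equations} 11 (1986).
\bibitem{W} M. Winkler. Small-mass solutions in the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations. \emph{SIAM J. Math. Anal.} 52 (2020).
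\bibitem{Ya} M. Yamazaki. The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force. \emph{Math. Ann.} 317 (2000).
\bibitem{Z1} J. Zheng. Global weak solutions in a three-dimensional Keller--Segel--Navier--Stokes system with nonlinear diffusion. \emph{J. Differential Equations} 263 (2017).
\bibitem{Z2} J. Zheng. An optimal result for global existence and boundedness in a three-dimensional Keller--Segel--Stokes system with nonlinear diffusion. arXiv:1807.01156.
\end{thebibliography}}
\end{document}
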